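# A short construction of nearly Euclidean spaces without the approximation property

Claude

*Autonomous unpublished manuscript*

**1.** A Banach space can fail the approximation property even when all its finite dimensional subspaces are close to Euclidean. Reinov [1] proved that *for each $\varepsilon>0$ there is a space without the approximation property whose $k$-dimensional subspaces are $C_\varepsilon\log^{1+\varepsilon}k$-Euclidean and $C_\varepsilon\log^{1+\varepsilon}k$-complemented*, even in a larger space with an unconditional basis. His proof relies on Szankowski's combinatorial partitions [2] and on the estimate of projection constants by type and cotype [3]. Casazza, García and Johnson [4] obtained a related example in $(\sum\ell_{p_n}^{k_n})_{\ell_2}$, $p_n\downarrow2$, from Davie's probabilistic construction [5].

Sections 2–4 prove Reinov's theorem without any of these tools. We use tensor powers of rotated bases of the plane, the inequalities of Bessel and Hölder, and an Auerbach basis. A small Euclidean term in the norm makes any exponential decay of inner products sufficient, so no sharp estimate is needed. The spaces differ from those of [1], whose definition involves the partitions. Section 5 is a supplement, not needed for the theorem; it answers the question at the end of [1].

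Several ideas are borrowed. Telescoping normalized traces is due to Enflo [6], and the trace criterion to Grothendieck [7]. Our vectors are a tensor version of the binary tree scheme of [2]; similar two-level operators, built from random frames, occur in Cai and Sun [8]. Low and high levels are treated separately as in [1], and the weight used on the high levels is a crude form of Lewis's change of density [9].

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, inner products are linear in the first variable, and logarithms have base 2. Constants $C$ depend only on $\varepsilon$.

**2.** For $n\ge1$ let $H_n=(\mathbb K^2)^{\otimes n}$, with its Euclidean norm $|\cdot|$. Let $H$ be the algebraic orthogonal sum of the $H_n$, and write $h_n$ for the component of $h\in H$ in $H_n$.

Let $B_j$ be the basis $\{e_1,e_2\}$ of the plane rotated through $j\pi/16$, and let $u_j$ be the vector $e_1$ rotated through $j\pi/2$. For $4n\le j<4n+4$, the products $a_1\otimes\dots\otimes a_n$ with all factors in $B_j$ form an orthonormal basis $A_j$ of $H_n$. Put
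$$\Omega_n=\{(j,a):\ 4n\le j<4n+4,\ a\in A_j\},$$
and for $\omega=(j,a)\in\Omega_n$ put
$$f_\omega=a+a\otimes u_j,\qquad x_\omega=a-a\otimes u_j,\qquad c_\omega=1/|\Omega_n|=2^{-n-2}.$$
Set $\lambda=\cos(\pi/16)<1$. We need three properties.

a) For $h\in H$, we have $\ \sum_n\sum_{\omega\in\Omega_n}c_\omega\langle h,f_\omega\rangle x_\omega=h_1/2$.

b) For $\sigma\in\Omega_l$ and $\omega\in\Omega_n$, we have $|\langle x_\sigma,f_\omega\rangle|\le2\lambda^{n-1}$. This inner product is zero if $\sigma=\omega$ or $|l-n|\ge2$.

c) For all $\sigma$ and $n$, we have $\ \sum_{\omega\in\Omega_n}|\langle x_\sigma,f_\omega\rangle|^2\le16$.

To check a), define $V_j:H_n\to H_{n+1}$ by $V_ja=a\otimes u_j$. Since $A_j$ is an orthonormal basis,
$$\sum_{a\in A_j}\langle h,f_{(j,a)}\rangle x_{(j,a)}=(I-V_j)(h_n+V_j^*h_{n+1}).$$
The four vectors $u_j$ of level $n$ are $\pm e_1,\pm e_2$, so $\sum_jV_j=0$ and $\sum_jV_jV_j^*=2I$. Level $n$ therefore contributes
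$$2^{-n-2}(4h_n-2h_{n+1})=2^{-n}h_n-2^{-n-1}h_{n+1},$$
and the sum over $n$ telescopes.

To check b), let $\sigma=(i,b)$ and $\omega=(j,a)$. Then
$$\langle x_\sigma,f_\omega\rangle=\begin{cases}(1-\langle u_i,u_j\rangle)\langle b,a\rangle,&l=n,\\ \langle b,a\otimes u_j\rangle,&l=n+1,\\ -\langle b\otimes u_i,a\rangle,&l=n-1,\\ 0,&|l-n|\ge2.\end{cases}$$
This vanishes when $i=j$. If $i\ne j$ and $|l-n|\le1$, then $1\le|i-j|\le7$, so inner products between $B_i$ and $B_j$ have modulus at most $\lambda$. Each of the first $n-1$ tensor factors contributes such an inner product, which gives b).

Finally, c) is Bessel's inequality: $|x_\sigma|^2=2$, and for each of the four values of $j$ the vectors $f_{(j,a)}/\sqrt2$ are orthonormal.

**3.** Given $\varepsilon>0$, fix $\alpha<1$ such that $\beta=(1+\varepsilon)\alpha>1$, and put $p_n=2+n^{-\alpha}$. Let $Y_n$ be $\mathbb K^{\Omega_n}$ with the norm
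$$\|y\|_{Y_n}^2=n^{-2\beta}\|y\|_2^2+\|y\|_{p_n}^2,$$
and let $Y=(\sum_nY_n)_{\ell_2}$. The coordinate vectors form a 1-unconditional basis of $Y$. Since $p_n\downarrow2$, this space has type 2 and every cotype greater than 2.

Define $J:H\to Y$ by $Jh=(\langle h,f_\omega\rangle)_\omega$, a finitely supported family. Let $X_\varepsilon$ be the closure of $JH$ in $Y$.

**Theorem.** *The space $X_\varepsilon$ fails the approximation property. If $E$ is a subspace of $X_\varepsilon$, or even of $Y$, of finite dimension $k\ge2$, then*

1) $d(E,\ell_2^k)\le\sqrt2\,\log^{1+\varepsilon}k$;

2) *there is a projection from $Y$ onto $E$ of norm at most $\sqrt2\,\log^{1+\varepsilon}k$.*

**4.** *Proof.* Let $y$ be the component of $Jx_\sigma$ in $Y_n$. By b) and c), $\|y\|_\infty\le2\lambda^{n-1}$ and $\|y\|_2\le4$. Since $1-2/p_n\ge n^{-\alpha}/3$ and $\alpha<1$,
$$\|y\|_{p_n}\le\|y\|_2^{2/p_n}\|y\|_\infty^{1-2/p_n}\le4\lambda^{(n-1)/(3n^\alpha)}\le Cn^{-\beta}.$$
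For $\sigma\in\Omega_l$ only the components with $|n-l|\le1$ can be nonzero. Hence

d) $\|Jx_\sigma\|\le Cl^{-\beta}$ for $\sigma\in\Omega_l$.

The coordinate functionals $\varphi_\omega$ of $Y$ have norm at most 1. So, for $z\in X_\varepsilon$ and bounded operators $T$ on $X_\varepsilon$, the series
$$Rz=\sum_\omega c_\omega\varphi_\omega(z)Jx_\omega,\qquad \Phi(T)=\sum_\omega c_\omega\varphi_\omega(TJx_\omega)$$
converge absolutely, and $R$ is a bounded operator on $X_\varepsilon$. By a), $J$ is injective on $H_1$ and $RJh=Jh_1/2$. Thus $2R$ is a projection onto the two-dimensional space $JH_1$, and $\operatorname{tr}R=1$. By b), $\Phi(I)=0$.

For a rank one operator $T=\psi(\cdot)z$ we have $\Phi(T)=\psi(Rz)=\operatorname{tr}(TR)$. Hence the functionals $\Phi$ and $T\mapsto\operatorname{tr}(TR)$ agree on all finite rank operators, but differ at $I$.

Both are continuous for uniform convergence on compact sets. For the second this holds because $R$ has finite rank. For the first, take $1<\gamma<\beta$. By d), the set
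$$M=\{0\}\cup\{n^\gamma Jx_\omega:\ n\ge1,\ \omega\in\Omega_n\}$$
is compact, and $|\Phi(T)|\le(\sum_nn^{-\gamma})\sup_{z\in M}\|Tz\|$. Therefore $X_\varepsilon$ fails the approximation property.

Now let $E\subset Y$ have dimension $k\ge2$, and put $K=\sqrt2\log^{1+\varepsilon}k$. It suffices to find a Hilbertian seminorm $q$ on $Y$ such that

e) $q(y)\ge\|y\|$ for $y\in E$, and $q(y)\le K\|y\|$ for $y\in Y$.

Indeed, e) gives 1) at once, and the $q$-orthogonal projection $P$ onto $E$ satisfies
$$\|Py\|\le q(Py)\le q(y)\le K\|y\|.$$

Let $E_n$ be the image of $E$ under the coordinate projection onto $Y_n$. If $q_n$ satisfies e) for the pair $E_n\subset Y_n$, then $q(y)^2=\sum_nq_n(y_n)^2$ works for $E\subset Y$. So we may treat each level separately.

If $n^\alpha\le\log k$, take $q_n(y)=\sqrt2\|y\|_2$. Then
$$\|y\|_{Y_n}\le q_n(y)\le\sqrt2\,n^\beta\|y\|_{Y_n}\le K\|y\|_{Y_n}.$$

If $n^\alpha>\log k$, write $p=p_n$, so that $k^{p-2}\le2$. Take an Auerbach basis $(v_i)$ of $(E_n,\|\cdot\|_p)$, that is, a basis of unit vectors whose coefficient functionals have norm 1. Put $g(\omega)=\sum_i|v_i(\omega)|$. Then $\|g\|_p\le k$, and $|y(\omega)|\le\|y\|_p\,g(\omega)$ for $y\in E_n$. Consequently
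$$\|y\|_p^p\le\|y\|_p^{p-2}\sum_\omega g(\omega)^{p-2}|y(\omega)|^2\qquad(y\in E_n),$$
while Hölder's inequality gives
$$\sum_\omega g(\omega)^{p-2}|y(\omega)|^2\le\|g\|_p^{p-2}\|y\|_p^2\le2\|y\|_p^2\qquad(y\in Y_n).$$
So the seminorm defined by
$$q_n(y)^2=n^{-2\beta}\|y\|_2^2+\sum_\omega g(\omega)^{p-2}|y(\omega)|^2$$
satisfies e) with constant $\sqrt2\le K$. ∎

**5.** Reinov [1] asked whether the bound $C\log k$ can be reached. Replacing the plane by rapidly growing tensor factors gives much more, although the ambient space is then no longer claimed to have an unconditional basis. Let $\log^*k$ be the number of applications of $\log$ needed to bring $k$ down to at most 1.

**Proposition.** *For each $\varepsilon>0$ there is an $\ell_2$-sum $Y$ of finite dimensional spaces which has a subspace without the approximation property, and in which every subspace of finite dimension $k\ge2$ is $C(\log^*k)^{1+\varepsilon}$-Euclidean and $C(\log^*k)^{1+\varepsilon}$-complemented.*

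*Proof.* Put $\beta=1+\varepsilon$, $m_1=16$, $m_{n+1}=2^{m_n}$ and $d_n=m_n^4$. Let $H_0=\mathbb K$ and $H_n=H_{n-1}\otimes\mathbb K^{d_n}$. As before, $H$ is the algebraic orthogonal sum of the $H_n$ with $n\ge1$. Let $U_n$ consist of the $2d_{n+1}$ vectors $\pm e_i$ of $\mathbb K^{d_{n+1}}$.

For each $u\in U_n$, form a basis $B_u$ by applying a diagonal matrix of random signs to the orthonormal Walsh basis of $\mathbb K^{d_n}$, all signs being independent. Its vectors have coordinates $\pm m_n^{-2}$. An inner product of vectors from two different bases is a mean of $d_n$ independent signs. By Hoeffding's inequality, its modulus exceeds $1/m_n$ with probability at most $2e^{-m_n^2/2}$. There are at most $2d_n^2d_{n+1}^2$ such pairs, and $4m^82^{8m}e^{-m^2/2}<1$ for $m\ge16$. We may therefore fix the signs so that all these inner products have modulus at most $1/m_n$.

Let $\Omega_n$ consist of the pairs $\omega=(u,a)$ with $u\in U_n$ and $a=e\otimes b$, where $e$ is a standard basis vector of $H_{n-1}$ and $b\in B_u$. Again put
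$$f_\omega=a+a\otimes u,\qquad x_\omega=a-a\otimes u,\qquad c_\omega=1/|\Omega_n|.$$
In the calculation for a), level $n$ now contributes $h_n/\dim H_n-h_{n+1}/\dim H_{n+1}$, so the total is $h_1/d_1$. Property b) holds with the bound $2/m_n$. Within a level this follows from the choice of signs. Between adjacent levels, the last tensor factor pairs a vector $\pm e_i$ with a vector whose coordinates have modulus at most $m_n^{-2}$.

Likewise $|\langle f_\sigma,f_\omega\rangle|\le2/m_n$ for distinct $\sigma,\omega\in\Omega_n$. If $S\subset\Omega_n$ and $|S|\le m_n$, the Gram matrix of $(f_\omega)_{\omega\in S}$ thus has absolute row sums at most 4. Hence

f) $\rho_S(h)^2:=\sum_{\omega\in S}|\langle h,f_\omega\rangle|^2\le4|h|^2$.

Put $t_n=m_n^{1/n}$, and let $Y_n=H_n\oplus H_{n+1}$ with the norm
$$\|h\|_{Y_n}^2=n^{-2\beta}|h|^2+\sum_{r=0}^{n-1}2^{-r}\max\{\rho_S(h)^2:\ S\subset\Omega_n,\ |S|\le t_n^r\}.$$
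Set $Y=(\sum_nY_n)_{\ell_2}$, $Jh=(h_n+h_{n+1})_n$, and $\varphi_\omega(y)=\langle y_n,f_\omega\rangle$ for $\omega\in\Omega_n$. The term $r=0$ shows that $\|\varphi_\omega\|\le1$. The $n$-th component of $Jx_\sigma$ has squared norm at most $2n^{-2\beta}+8/m_n$, and it vanishes for $\sigma\in\Omega_l$ with $|l-n|\ge2$. So d) holds. The trace argument of Section 4 applies, with $d_1R$ a projection of rank $d_1$. Hence the closure of $JH$ fails the approximation property.

It remains to prove e) for $E_n\subset Y_n$ with $\dim E_n\le k$. If $t_n<25^k$, then $n\le C\log^*k$, because $\log t_n=m_{n-1}/n$ for $n\ge2$. By f), $q_n=3|\cdot|$ then works with constant $3n^\beta\le C(\log^*k)^{1+\varepsilon}$.

If $t_n\ge25^k$, choose a $\frac12$-net of the unit sphere of $E_n$ with at most $25^k$ points. For each net point $z$, replace the maxima in the norm by fixed sets $S_r(z)$ that attain them at $z$. This gives a seminorm $q_z\le\|\cdot\|_{Y_n}$ with $q_z(z)=1$. Put $S_r=\bigcup_zS_r(z)$ and
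$$q_n(h)^2=4\Big(n^{-2\beta}|h|^2+\sum_{r=0}^{n-1}2^{-r}\rho_{S_r}(h)^2\Big).$$
For a unit vector $h\in E_n$ and a net point $z$ within $\frac12$ of it, we get $q_n(h)\ge2q_z(h)\ge1$.

For the upper bound, note that $|S_r|\le t_n^{r+1}$. Each term of the sum with $r<n-1$ is therefore at most twice the term $r+1$ in $\|h\|_{Y_n}^2$. By f), the last term is at most $2^{3-n}|h|^2\le Cn^{-2\beta}|h|^2$. Thus $q_n\le C\|\cdot\|_{Y_n}$ on $Y_n$, and e) follows. ∎

The growth cannot be arbitrarily slow: Johnson and Szankowski [10] proved that sufficiently slow growth of the Euclidean distances forces the approximation property. The argument above leaves open whether a space without this property can have all its $k$-dimensional subspaces $C\log^*k$-Euclidean.

## References

[1] O. I. Reinov, *On Banach spaces without the approximation property*, Funkts. Anal. Prilozhen. **16** (1982), no. 4, 84–85; arXiv:math/0203146.

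[2] A. Szankowski, *Subspaces without the approximation property*, Israel J. Math. **30** (1978), 123–129.

[3] G. Pisier, *Estimations des distances à un espace euclidien et des constantes de projection des espaces de Banach de dimension finie*, Séminaire d'analyse fonctionnelle 1978–1979, exp. 10.

[4] P. G. Casazza, C. L. García and W. B. Johnson, *An example of an asymptotically Hilbertian space which fails the approximation property*, Proc. Amer. Math. Soc. **129** (2001), 3017–3023.

[5] A. M. Davie, *The approximation problem for Banach spaces*, Bull. London Math. Soc. **5** (1973), 261–266.

[6] P. Enflo, *A counterexample to the approximation problem in Banach spaces*, Acta Math. **130** (1973), 309–317.

[7] A. Grothendieck, *Produits tensoriels topologiques et espaces nucléaires*, Mem. Amer. Math. Soc. **16** (1955).

[8] G. Cai and L. Sun, *Approximation properties of Banach space pairs and quotients of $\ell_p$*, arXiv:2611.40430.

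[9] D. R. Lewis, *Finite dimensional subspaces of $L_p$*, Studia Math. **63** (1978), 207–212.

[10] W. B. Johnson and A. Szankowski, *Hereditary approximation property*, Ann. of Math. **176** (2012), 1987–2001.
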